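# Arbitrary occupation-selective topological pumping without gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density-dependent hopping can give two- and three-boson bound states Chern numbers that differ from the single-particle one. We prove that complete control is available in the ordinary Bose–Hubbard chain, with one constant on-site interaction $U$ and density-independent nearest-neighbor hopping. Every infinite sequence of integers is the sequence of $n$-boson Chern numbers of a single pumping cycle. The construction has three sites per cell and exactly flat bound bands, and it holds at every nonzero $U$. Any sequence that vanishes beyond $n=N$ can be realized with a gap of at least $U/16$ in all particle-number sectors, using hopping of order $N^3U$. This gives a topological number sorter that runs in polynomial time. Three sites per cell are necessary: with two, the doublon and single-particle Chern numbers coincide at every interaction strength.

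*Introduction.*—A Thouless pump moves particles by a distance fixed by a Chern number [1,2]. Bound clusters of bosons have their own center-of-mass bands and can be pumped as units [3–5]. Liu, Lee and Lei recently showed that a Floquet-engineered, density-dependent hopping makes this transport occupation selective [6]. They obtained Chern numbers $0$ and $\pm1$ for doublons and triolons at strong coupling, and suggested that a hierarchy extends to larger clusters. At strong coupling, however, an $n$-boson cluster tunnels only at $n$th order, so the protecting gap collapses as $n$ grows. Let $C_n$ denote the Chern number of the $n$-boson bound band. *Which sequences $(C_1,C_2,\dots)$ can one cycle produce, with what gap, and is a dynamical gauge field required?*

Other examples of number-dependent transport are known. Modulated interactions can pump bound pairs when single particles are not pumped [7,8]. The displacement of mean-field solitons depends on their power [9] and can differ from the linear Chern number [10]. Bohm *et al.* traced such transitions to the merging of center-of-mass bands in a chain with uniform $U$ [11]. Floquet resonances can also sort Fock states [12]. To our knowledge, none of these schemes assigns independently chosen Chern numbers to all particle numbers.

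In this Letter we show that every sequence occurs, and that neither density-dependent hopping nor a modulated interaction is needed. We obtain the exact phase diagram for all $n$ and $U$, prove a gap bound that is uniform in $n$, and show that our unit cell is the smallest possible. The design combines two familiar ideas: pumps in which the chain is cut at every instant [13], and degeneracy points that are split by interactions [14].

*A Driven Superlattice with Uniform Interaction.*—Cell $r$ contains the sites $a_r,b_r,c_r$, from left to right. For fixed $J,U>0$ we consider

$$
\begin{aligned}
H(x,y)={}&-\sum_r\left(J\,a_r^\dagger b_r+y_-\,b_r^\dagger c_r+y_+\,c_r^\dagger a_{r+1}+\text{H.c.}\right)\\
&-x\sum_r c_r^\dagger c_r-\frac U2\sum_j n_j(n_j-1),
\end{aligned}\tag{1}
$$

where $y_\pm=\max(\pm y,0)$ and $j$ runs over all sites. A pumping cycle is a closed curve $\Gamma$ in the $(x,y)$ plane. Only single-particle terms are driven.

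At $y=0$ the chain consists of dimers $(a_r,b_r)$ and isolated sites $c_r$. Each $c$ site joins the dimer on its left when $y<0$, and the dimer on its right when $y>0$. We study the lowest $n$-boson band as a function of the center-of-mass momentum $K$, and count $C_n$ as positive for transport to the right. For repulsive interactions, all statements apply to the highest band of $-H$.

A cluster on a dimer gains hopping energy, while a cluster on a single site gains more interaction energy. Apart from the common term $-Un(n-1)/2$, the two energies are $-nx_n$ and $-nx$, where

$$
nx_n=\text{largest eigenvalue of }X_n=J(a^\dagger b+b^\dagger a)-Un_an_b\ \text{ at }n_a+n_b=n. \tag{2}
$$

For example,

$$
x_1=J,\qquad x_2=\frac{\sqrt{U^2+16J^2}-U}{4},\qquad x_3=\frac{J-U+\sqrt{(J-U)^2+3J^2}}{3}. \tag{3}
$$

Each occupation thus has its own degeneracy point $p_n=(x_n,0)$.

*Cluster Band Topology and Arbitrary Chern Sequences.*—These points determine the whole phase diagram, as proved in Sec. S1.

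**Theorem 1.** *Let $J,U>0$. The numbers $x_n$ decrease strictly to $0$. At every $(x,y)\ne p_n$, the lowest $n$-boson band is nondegenerate, exactly flat and gapped. Its Wannier states occupy at most three adjacent sites. For every cycle avoiding $p_n$,*

$$
C_n=\text{winding number of }\Gamma\text{ about }p_n. \tag{4}
$$

Since the points are distinct, their winding numbers can be chosen independently.

**Theorem 2.** *For all $J,U>0$ and every sequence of integers $(w_n)_{n\ge1}$, there is a cycle of finite length in the region $0\le x\le2J$, $|y|\le J$ with $C_n=w_n$ for all $n$.*

*Proof.* Choose disjoint closed discs centered at the $p_n$, with radii satisfying $(|w_n|+1)\rho_n\le2^{-n}J$. Start at $(2J,0)$ and move left along the axis. On reaching the $n$th disc, wind around its boundary $w_n$ times, and then pass it along the upper semicircle. This path has finite length and ends at the origin, which is none of the $p_n$. Return to $(2J,0)$ along an upper semicircle. Only the $w_n$ inserted turns cross the vertical ray below $p_n$, so Eq. (4) gives $C_n=w_n$. ∎

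The two effects found in Ref. [6] correspond to $(C_1,C_2)=(0,1)$ and $(-1,1)$. Theorem 2 also gives, for instance, $C_n=n$ and $C_n=(-1)^n$.

The third site cannot be removed (Sec. S2).

**Theorem 3.** *Consider a Bose–Hubbard chain with two sites per cell, uniform attraction $U>0$, arbitrary on-site potentials, and density-independent complex nearest-neighbor hopping. Along any cycle on which the single-particle gap stays open, the lowest two-boson level is bound and nondegenerate at every $K$, and $C_2=C_1$.*

Reference [6] found this equality at strong coupling for its particular cycle with the gauge field switched off. Theorem 3 shows that it holds for all cycles and all $U$. A two-site cell therefore needs an extra ingredient to distinguish doublons from single particles.

*Quantized Pumping with a Uniform Gap.*—In Theorem 2 each sector is gapped, but the gap may be small for large $n$. A suitable path removes this drawback when finitely many $w_n$ are nonzero. Fix $N\ge1$ and set

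$$
\xi_m=J-\frac{(2m-1)U}{8},\qquad Y=\frac{NU}{\sqrt2}. \tag{5}
$$

Let $\Lambda_N$ be the ladder-shaped set with rungs $\{x=\xi_m,\ |y|\le Y\}$ for $m=0,\dots,N$, and rails $\{y=\pm Y,\ \xi_N\le x\le\xi_0\}$.

**Theorem 4.** *Let $J\ge14N^2(N+1)U$. For $n\le N$ the point $p_n$ lies in the $n$th plaquette of $\Lambda_N$, and for $n>N$ it lies outside the ladder. Everywhere on $\Lambda_N$, and for every $n\ge1$, the gap above the lowest $n$-boson band is at least $U/16$. Hence every sequence $(w_1,\dots,w_N,0,0,\dots)$ is realized with this gap.*

The bound does not depend on $n$, on the integers $w_n$, or on the length of the chain. On the rungs, every cluster is detuned from its degeneracy. On the rails, the link is strong enough to prevent self-trapping. The cycle therefore never relies on $n$th-order tunneling. Sections S3 and S4 give the proof.

At $(\xi_0,0)$ the Wannier states are the Fock states $|n\rangle_{c_r}$. A path from this point with the required windings has $\sigma=2N+2+6\sum_n|w_n|$ straight segments. Traversing it in a total time $T$ gives an evolution operator $\mathcal U_T$ with

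$$
\left\|\,\mathcal U_T|n\rangle_{c_r}-e^{i\theta_n}|n\rangle_{c_{r+w_n}}\right\|\le A\,\frac{n^2N^2\sigma^2}{UT}, \tag{6}
$$

where $\hbar=1$, $\theta_n$ is a phase and $A$ is a numerical constant (Sec. S5). The cluster arrives on a single site, with no dispersive spreading. Choosing $w_n=n$ for $n\le N$ coherently converts particle number into position in a time polynomial in $N$.

*Realization in Bose–Hubbard Simulators.*—Equation (1) requires one tunable potential and two tunable bonds per cell. Superconducting circuits, in which bound pairs have already been pumped [5], are a natural setting. Small clusters need no large ratio of couplings. For $J=U$, Eq. (3) gives $x_1=U$, $x_2\approx0.781U$ and $x_3\approx0.577U$. The circle $x=(0.78+0.1\cos\phi)U$, $y=0.1U\sin\phi$ therefore pumps doublons by one cell and leaves clusters of every other size in place.

The bonds need not be switched off perfectly. In Theorem 4, a cell-periodic, number-conserving, finite-range perturbation cannot close the gap or change $C_n$ if its norm in the $n$-boson sector is below $U/32$. A residual hopping $\epsilon$ has norm at most $2n\epsilon$. Thus $C_1,\dots,C_N$ survive whenever $\epsilon<U/(64N)$.

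*Conclusion and Discussion.*—The Chern numbers of different particle-number sectors of a Bose–Hubbard pump obey no relation at all once the cell has three sites. A uniform interaction of any strength separates their degeneracy points, and a single-particle drive can then address each point individually.

The results concern isolated clusters rather than a gas at finite density. We do not claim that the exponent in $J\sim N^3U$, or the constants, are optimal. It also remains open whether Theorem 3 extends to $n\ge3$.

---

# Supplemental Materials

## S1. Exact Bound Bands and Their Chern Numbers

This section proves Theorem 1. At every $(x,y)$ the chain is a union of connected blocks of at most three sites, and the particle number of each block is conserved. By the Perron–Frobenius theorem, $n$ distinguishable particles on a block have a unique, strictly positive ground state. That state is symmetric, so it is also the bosonic ground state.

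**Binding.** The following argument is the moment inequality familiar from the parabolic Anderson model [15].

**Lemma 1.** *Let $e(n)$ be the ground-state energy per particle of a connected block of $q$ sites. Then $e(n)+Un/(2q)$ is nonincreasing in $n$.*

*Proof.* Let $h$ be the single-particle Hamiltonian of the block, and put $\nu_j=n_j-n/q$. The block Hamiltonian equals $H'_n-Un^2/(2q)+Un/2$, where

$$
H'_n=\sum_{i=1}^n h^{(i)}-\frac U2\sum_j\nu_j^2 .
$$

Each $\nu_j$ is the sum over particles of the operator $|j\rangle\langle j|-1/q$. For a standard Gaussian variable $g$ we have $e^{\varepsilon U\nu_j^2/2}=\mathbb E\,e^{\sqrt{\varepsilon U}g\nu_j}$. Let $\mathbf 1$ be the vector with all entries equal to one. The Trotter formula with $\varepsilon=t/p$ gives

$$
\begin{gathered}
\langle\mathbf 1^{\otimes n}|e^{-tH'_n}|\mathbf 1^{\otimes n}\rangle=\lim_{p\to\infty}\mathbb E\,Z_p^{\,n},\\
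Z_p=\langle\mathbf 1|\prod_{l=1}^p e^{-\varepsilon h}\,e^{\sqrt{\varepsilon U}\sum_jg_{jl}(|j\rangle\langle j|-1/q)}|\mathbf 1\rangle ,
\end{gathered}\tag{S1}
$$

with independent standard Gaussians $g_{jl}$. The variable $Z_p$ is positive and does not depend on $n$. By Hölder's inequality, $(\mathbb EZ_p^n)^{1/n}$ is nondecreasing in $n$. The vector $\mathbf 1^{\otimes n}$ overlaps the ground state. Taking logarithms and letting $t\to\infty$ therefore shows that the ground energy of $H'_n$ per particle is nonincreasing. ∎

Let $E_*$ be the lowest energy of $n$ bosons placed in a single block. Suppose instead that they are divided among two or more blocks, with occupations $m_i\ge1$. Since $q\le3$, their energy is at least

$$
\sum_im_ie_i(m_i)\ge\sum_im_i\left[e_i(n)+\frac U6(n-m_i)\right]\ge E_*+\frac{U(n-1)}3. \tag{S2}
$$

The last step uses $\sum_im_i^2\le(n-1)^2+1$. Every ground state thus has all its bosons in one block.

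For $y\ne0$ there is one block per cell. For $y=0$ there are two, and by Eq. (2) the dimer is lower for $x<x_n$ while the $c$ site is lower for $x>x_n$. Away from $p_n$, the ground space therefore has exactly one state $W_r$ per cell. These states are orthonormal translates of one another, so they span a flat, nondegenerate band. The gap is positive by Eq. (S2) and the uniqueness of the block ground states.

**Ordering of the degeneracy points.** For distinguishable particles on the dimer,

$$
X_n=J\sum_i\sigma_i^x-U\sum_{i<l}\frac{1-\sigma_i^z\sigma_l^z}{2}.
$$

Let $n\ge2$. In the positive, symmetric top eigenvector, two given particles occupy different sites with some probability $\pi_n>0$. Thus $x_n=J\langle\sigma_1^x\rangle-U(n-1)\pi_n/2$. Using the reduced state of $n-1$ particles as a trial state for $X_{n-1}$ gives

$$
x_{n-1}\ge J\langle\sigma_1^x\rangle-\tfrac12U(n-2)\pi_n>x_n .
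$$

The state with $n_a=n$ shows that $x_n\ge0$ for all $n$, so strict monotonicity implies $x_n>0$.

For an upper bound, put $R=l(n-l)$ and note that

$$
\sqrt{(l+1)(n-l)}+\sqrt{l(n-l+1)}\le2\sqrt{R+n/2}. \tag{S3}
$$

The row sums of $X_n$ in the Fock basis then give

$$
nx_n\le\max_{R\ge0}\left(2J\sqrt R+J\sqrt{2n}-UR\right)=J\sqrt{2n}+J^2/U .
$$

Hence $x_n\to0$.

**Chern number.** Let $W_r^-$ be the nonnegative normalized ground state on $(a_r,b_r,c_r)$ for $y\le0$. Let $W_r^+$ be the one on $(c_{r-1},a_r,b_r)$ for $y\ge0$. Each is continuous on its closed half-plane with $p_n$ removed. On the axis,

$$
W_r^-=W_r^+\quad(x<x_n),\qquad W_r^-=|n\rangle_{c_r}=W_{r+1}^+\quad(x>x_n). \tag{S4}
$$

The cell label therefore changes only when the ray $\{x>x_n,\ y=0\}$ is crossed. It rises by one on an upward crossing and falls by one on a downward crossing. Following $W_r(\phi)$ continuously around a cycle of winding number $w$ gives $W_r(2\pi)=W_{r+w}(0)$.

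The Bloch states $\psi_K(\phi)=\sum_re^{iKr}W_r(\phi)$ are continuous in $\phi$ and periodic in $K$, and they obey $\psi_K(2\pi)=e^{-iKw}\psi_K(0)$. The Zak phase thus advances by $2\pi w$, so $C_n=w$. ∎

## S2. Absence of Doublon Selectivity in a Two-Site Cell

Here we prove Theorem 3. Up to a uniform potential, the general Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_r\left(v_1a_r^\dagger b_r+v_2b_r^\dagger a_{r+1}+\text{H.c.}\right)\\
&-\Delta\sum_r(a_r^\dagger a_r-b_r^\dagger b_r)-\frac U2\sum_jn_j(n_j-1).
\end{aligned}
$$

The single-particle gap is open exactly on the set $\Omega=\{\Delta\ne0\text{ or }|v_1|\ne|v_2|\}$. We first show that the lowest pair level is isolated and simple throughout $\Omega$.

A gauge transformation, which only shifts $K$, makes $v_1,v_2\ge0$. Put $f(k)=v_1+v_2e^{-ik}$ and $\omega=\sqrt{\Delta^2+|f|^2}$. The single-particle Bloch Hamiltonian satisfies

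$$
e^{-th(k)}=\mathsf c+\mathsf s\begin{pmatrix}\Delta&f\\ \bar f&-\Delta\end{pmatrix},\qquad \mathsf c=\cosh t\omega,\quad \mathsf s=\frac{\sinh t\omega}{\omega}.
$$

A prime will denote evaluation at $K-k$. The two-particle continuum starts at $E_c=-\max_k(\omega+\omega')$.

At fixed $K$ the interaction is $-U$ times the rank-two projector onto the doublon states $|aa\rangle$ and $|bb\rangle$. The multiplicity of an energy $E<E_c$ is therefore $\dim\ker[1-U\mathcal G(E)]$, where $\mathcal G$ is the free resolvent restricted to these states:

$$
\mathcal G_{\alpha\beta}(E)=\int_0^\infty dt\,e^{tE}\int\frac{dk}{2\pi}\,[e^{-th(k)}]_{\alpha\beta}\,[e^{-th(K-k)}]_{\alpha\beta}. \tag{S5}
$$

**Existence.** Two particles in the lower band have doublon weight $\frac12[1+\Delta^2/(\omega\omega')]\ge\frac12$. Hence

$$
\operatorname{tr}\mathcal G(E)\ge\frac12\int\frac{dk}{2\pi}\,\frac1{-\omega-\omega'-E}.
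$$

Since $\omega$ is smooth, this diverges as $E\uparrow E_c$. Also $\mathcal G\to0$ as $E\to-\infty$. The largest eigenvalue of $\mathcal G$ therefore passes through $1/U$, which gives a bound state.

**Simplicity.** A double level would require $\mathcal G$ to be proportional to the identity.

- If $\Delta\ne0$, the integrand of $\mathcal G_{aa}-\mathcal G_{bb}$ is $2\Delta e^{tE}(\mathsf c\mathsf s'+\mathsf s\mathsf c')$. It has a fixed sign, so $\mathcal G_{aa}\ne\mathcal G_{bb}$.
- If $\Delta=0$, then $v_1\ne v_2$, and the integrand of $\mathcal G_{ab}$ is $e^{tE}\mathsf s\mathsf s'ff'$. For $K=0$ we have $ff'=|f|^2>0$. For $0<K<2\pi$, the quantity $\operatorname{Im}(e^{iK/2}ff')=(v_1^2-v_2^2)\sin(K/2)$ is nonzero and independent of $k$. In both cases $\mathcal G_{ab}\ne0$.

**Equality of the invariants.** Both bands now define line bundles over $\Omega$ times the Brillouin zone. Thus $C_1$ and $C_2$ are homomorphisms $H_1(\Omega)\to\mathbb Z$.

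Cover $\Omega$ by the open sets $O_\pm=\{\pm\Delta>0\}\cup\{|v_1|\ne|v_2|\}$. Each is contractible: first move $\Delta$ linearly to $\pm1$, and then shrink $v_1$ and $v_2$ to zero. Their intersection has two connected components. By the Mayer–Vietoris sequence, $H_1(\Omega)=\mathbb Z$, with generator

$$
\Delta=\cos\phi,\qquad v_1=\max(\sin\phi,0),\qquad v_2=\max(-\sin\phi,0).
$$

On this loop the chain is always cut into blocks of at most two sites. The argument of Sec. S1 shows that the Wannier state moves as $a_r\to b_r\to a_{r+1}$ for every $n$. Hence $C_1=C_2=1$ on the generator, and $C_1=C_2$ on every cycle. ∎

## S3. Gap of the Two-Mode Hamiltonian

The proof of Theorem 4 compares a trimer with a two-mode system. For $n$ bosons in modes $s$ and $c$, with $k=c^\dagger c$, real $h$ and $\kappa,\eta\ge0$, let

$$
G=hk+\kappa k(n-k)-\eta(s^\dagger c+c^\dagger s). \tag{S6}
$$

Let $g=E_1-E_0$ be the difference of its two lowest eigenvalues.

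**Lemma 2.** *(a) $g\ge|h|$. (b) If $2\eta\ge\kappa(n-1)$, then $g\ge2\eta+\kappa-(5\kappa/4+|h|/2)\,n$.*

Part (a) is a field-induced gap of Lee–Yang type. Such bounds are due to Rayudu and Takahashi [16] and to Bravyi, Gosset, Liu and Wong [17], and the latter also work with a ratio of generating polynomials. We include a proof of the form needed here.

*Proof of (a).* By exchanging the modes we may take $h\ge0$, and by continuity we may take $\eta>0$. Represent the state $\sum_kp_k(c^\dagger)^k(s^\dagger)^{n-k}|0\rangle$ by the polynomial $p(z)=\sum_kp_kz^k$. Call $p$ stable if it has no zero in the closed unit disc $\mathbb D$. Each Trotter factor of $e^{-\varepsilon G}$ preserves stability:

1. Hopping sends $p(z)$ to $(\cosh\theta+z\sinh\theta)^n\,p\!\left(\frac{z\cosh\theta+\sinh\theta}{\cosh\theta+z\sinh\theta}\right)$, with $\theta=\varepsilon\eta$. The fraction maps $\mathbb D$ onto itself, and the prefactor has no zero there.
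2. The interaction multiplies $p_k$ by $\beta_k=e^{-\varepsilon\kappa k(n-k)}$. By the Lee–Yang circle theorem [18], all zeros of $\sum_k\binom nk\beta_kz^k$ lie on $|z|=1$. By Szegő's composition theorem [19], multiplying the coefficients by such $\beta_k$ preserves the class of degree-$n$ polynomials with all zeros in $|z|<1$. Apply this to $z^np(1/z)$, using $\beta_k=\beta_{n-k}$.
3. The bias sends $p(z)$ to $p(e^{-\varepsilon h}z)$.

For stable $p$ and arbitrary $\tilde p$, let $\delta(\tilde p,p)$ be the diameter of $F(\mathbb D)$, where $F=\tilde p/p$. A number $\lambda$ lies outside $F(\mathbb D)$ exactly when $\tilde p-\lambda p$ is stable. A linear map that preserves stability therefore cannot increase $\delta$. The third factor contracts $\delta$ by at least $e^{-\varepsilon h}$. This follows from the Schwarz lemma applied to $\zeta\mapsto F(\zeta z)-F(\zeta z')$ with $z,z'\in\mathbb D$.

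Take $p=1$, and let $\tilde p$ be the first excited state. The polynomial $p_t=e^{-t(G-E_0)}p$ has positive coefficients. In the Trotter limit we obtain, for $z,z'\in[0,1]$,

$$
e^{-tg}\left|\frac{\tilde p(z)}{p_t(z)}-\frac{\tilde p(z')}{p_t(z')}\right|\le e^{-th}\,\delta(\tilde p,1).
$$

As $t\to\infty$, $p_t$ tends to a ground state $p_\infty$ with positive coefficients. The ratio $\tilde p/p_\infty$ is not constant, so $g\ge h$. ∎

*Proof of (b).* Introduce the spin-$n/2$ operators $S_z=k-n/2$ and $S_x=(s^\dagger c+c^\dagger s)/2$. The operator $\nu=n/2-S_x$ has the simple eigenvalues $0,1,\dots,n$, and

$$
S_z^2\le S_y^2+S_z^2=\frac n2+n\nu-\nu^2\le\frac n2+(n-1)\nu. \tag{S7}
$$

Up to a constant, $G=hS_z-\kappa S_z^2+2\eta\nu$. The trial state with $\nu=0$ gives $E_0\le-\kappa n/4$. Equation (S7) and the min–max principle give $E_1\ge2\eta-\kappa(n-1)-(\kappa+|h|)n/2$. Subtracting proves the claim. ∎

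## S4. Uniform Gap in All Occupation Sectors

We now prove Theorem 4. Set $U=1$ and $M=5N^2$. By Eq. (S2), splitting a cluster costs at least $1/3$. It is therefore enough to bound the gap of $n$ bosons on one trimer. By reflection we may take the trimer $(a,b,c)$, with link $|y|$ between $b$ and $c$. In this section $H$ denotes its Hamiltonian.

**Projection onto two modes.** Put $s=(a+b)/\sqrt2$, $d=(b-a)/\sqrt2$ and $\eta=|y|/\sqrt2\le N/2$. Then

$$
\begin{aligned}
H={}&-J(n_s-n_d)-xn_c-\tfrac12n_c(n_c-1)-\eta\left[(s^\dagger+d^\dagger)c+\text{H.c.}\right]\\
&-\tfrac14\left[s^{\dagger2}s^2+d^{\dagger2}d^2+4n_sn_d+s^{\dagger2}d^2+d^{\dagger2}s^2\right].
\end{aligned}\tag{S8}
$$

Let $P$ project onto $n_d=0$, and let $Q=1-P$. Up to a constant, $PHP$ is the operator (S6) with

$$
\kappa=\tfrac34,\qquad h=J-x-\tfrac14(n-1).
$$

Its gap $g$ is bounded on the ladder as follows.

- On a rung, $h$ is an odd multiple of $1/8$, so $g\ge1/8$ by Lemma 2(a).
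- On a rail with $n\le N$, Lemma 2(a) gives $g\ge1/8$ if $|h|\ge1/8$. Otherwise Lemma 2(b) gives $g\ge N+\frac34-n\ge\frac34$.
- For $n>N$, we have $g\ge|h|\ge[2(n-N)-1]/8$ on the whole ladder.

In every case,

$$
g\ge\frac18\max\left(1,\frac n{N+1}\right). \tag{S9}
$$

**Sectors with $n\le M$.** With $l$ bosons on the dimer and $S_z=(n_a-n_b)/2$, the dimer Hamiltonian is

$$
H_{\rm dim}=-J(l-2n_d)-\tfrac12l(l-1)+\tfrac14l^2-S_z^2 .
$$

Its expectation at $n_d=0$ is $D_l=-Jl-l(l-1)/4$. Equation (S7), with $\nu=n_d$, gives

$$
H_{\rm dim}\ge D_l-l/4+(2J-l)\,n_d. \tag{S10}
$$

Let $E_P$ be the lowest eigenvalue of $PHP$ on the range of $P$. It lies at or below every diagonal element of $PHP$. The link term has norm at most $Nn/\sqrt2$. On the range of $Q$ we therefore have

$$
QHQ\ge E_P+2J-\frac{5n}4-\frac{Nn}{\sqrt2}\ge E_P+2J-2Nn .
$$

The off-diagonal block is $QHP=-(\eta\,d^\dagger c+\frac14d^{\dagger2}s^2)P$. Its two terms have orthogonal ranges, so

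$$
\|QHP\|^2\le\eta^2n+\frac{n^2}8\le\frac{n(2N^2+n)}8=:\beta^2 .
$$

For any vector $\psi$,

$$
2|\langle Q\psi|H|P\psi\rangle|\le\frac{\beta^2}J\|P\psi\|^2+J\|Q\psi\|^2. \tag{S11}
$$

The variational principle gives $E_0(H)\le E_P$. Equation (S11) and the min–max principle then give

$$
E_1(H)-E_0(H)\ge\min\left(g-\beta^2/J,\ J-2Nn\right).
$$

For $n\le5N^2$ and $J\ge14N^2(N+1)$, Eq. (S9) implies $\beta^2/J\le n/[16(N+1)]\le g/2$. Also $J-2Nn>1$. The gap is thus at least $1/16$.

**Position of the degeneracy points.** Apply Eqs. (S10) and (S11) to the dimer alone, for which we may take $\beta^2=n^2/8$. For $n\le M$, its ground energy lies between $D_n-n^2/(8J)$ and $D_n$. That energy equals $-nx_n-n(n-1)/2$, so

$$
0\le x_n-\left[J-\tfrac14(n-1)\right]\le\frac n{8J}<\frac18 .
$$

With $\xi_m$ defined by Eq. (5) for all $m$, this gives

$$
\xi_n<x_n<\xi_{n-1}\qquad(n\le M). \tag{S12}
$$

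Since $M>N$ and $x_n$ decreases, the points $p_n$ lie where Theorem 4 states.

**Sectors with $n>M$.** Let $B$ be the energy expectation of $|n\rangle_c$. Then $E_0(H)\le B$, and $E_1(H)$ is at least the minimum of $H$ on the orthogonal complement of this state. Write a vector in that complement as $\psi=\sum_{l=1}^n\psi_l$, where $\psi_l$ has $l$ bosons on the dimer.

By Eq. (2), the $l$th diagonal block of $H-B$ is at least $l(n-l)+l(x-x_l)$. The block connecting $l$ to $l+1$ has norm at most $Y\sqrt{(l+1)(n-l)}$. Hence $\langle\psi|H-B|\psi\rangle\ge\sum_lF_l\|\psi_l\|^2$, where

$$
F_l=l(n-l)+l(x-x_l)-Y\left[\sqrt{(l+1)(n-l)}+\sqrt{l(n-l+1)}\right].
$$

First let $l<n$, so that $R=l(n-l)\ge n-1\ge5N^2$.

- For $l>N$ we have $x>x_l$. For $l\le N$ we have $x-x_l\ge-N/4$ and $n-l\ge4N$. In both cases $l(x-x_l)\ge-R/16$.
- We also have $Y\le\sqrt{R/10}$ and $n\le6R/5$. By Eq. (S3), the hopping term is at most $4R/5$.

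It follows that $F_l\ge11R/80>1/2$.

For $l=n$, Eq. (S12) gives $x-x_n\ge\xi_N-\xi_{M-1}=(M-N-1)/4\ge3/4$. Since $Y\le\sqrt{n/10}$, we obtain $F_n\ge n\,(3/4-1/\sqrt{10})>1/2$.

The trimer gap therefore exceeds $1/2$ for all $n>M$. The path described in Sec. S5 has the prescribed winding numbers, which completes the proof. ∎

## S5. Finite-Time Transport

Finally, we derive Eq. (6). Start at $(\xi_0,0)$, go up to the top rail and move left along it. Circle the $n$th plaquette $w_n$ times on reaching it. Then return along the top rail and descend to the starting point. Dividing the rungs at $y=0$ gives $\sigma=2N+2+6\sum_n|w_n|$ segments. Traverse each at constant speed in a time $\tau=T/\sigma$.

On each segment $y$ does not change sign, so a Wannier state evolves within one trimer. The trimer Hamiltonian is linear in the segment parameter $u\in[0,1]$. It satisfies $\|\partial_uH\|\le nNU/\sqrt2$ and has gap $g\ge U/16$.

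For a linear ramp with a simple ground state, Theorem 3 of Ref. [20] bounds the amplitude that leaves the ground state by

$$
\frac1\tau\left(\frac{2\|\partial_uH\|}{g^2}+\frac{7\|\partial_uH\|^2}{g^3}\right).
$$

This is at most a numerical constant times $n^2N^2/(U\tau)$. Up to a phase, the distance from the final ground state is at most $\sqrt2$ times that amplitude.

The ideal states of consecutive segments match by Eq. (S4). Since the evolution is unitary, the total error is at most the sum of the $\sigma$ individual errors. By Sec. S1, the ideal final state is $|n\rangle_{c_{r+w_n}}$. This proves Eq. (6). ∎
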